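\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathcal R}
\newcommand{\DD}{\mathcal D}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\pp}{\mathfrak p}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Gal}{\operatorname{Gal}}

\begin{document}

\title{\bf A Leonard theorem for band matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $V$ be a finite-dimensional vector space over an algebraically closed field
of characteristic zero. We study linear transformations $A,A^*$ of $V$, each
with distinct eigenvalues, such that each is represented by a connected band
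matrix of width $r$ in an eigenbasis of the other. We name such a pair a
{\it band pair}. The band pairs of width $1$ are the Leonard pairs.

We prove a dichotomy for every $r$, with no assumption on the form of the
eigenvalues. Either the two eigenbases are related by a sparse matrix with a
sparse inverse, or there are an integer $k$ and a scalar $q$ with the following
property. Up to boundedly many exceptions, the eigenvalues of each
transformation are those of a sequence of $k\times k$ matrices $M(q^s)$ or
$M(s)$, where $M$ is a Laurent polynomial or a polynomial, and the other
transformation is a difference operator in $s$ with rational coefficients.
The same $k$ and $q$ serve for $A$ and $A^*$, and all bounds depend only on $r$.
We prove the corresponding result for infinite band matrices. As an application
we describe the grids on which finite systems of orthogonal polynomials can
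satisfy a difference equation of higher order.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

The symbol $\FF$ will stand for an algebraically closed field of characteristic
zero. Our subject is the following configuration of two linear maps.

\begin{definition}
Let $B$ be a square matrix indexed by an interval of integers. We say $B$ has
{\it width} $r$ if $B_{ij}=0$ for $|i-j|>r$. We say $B$ is {\it connected} if
$B_{ij}\ne0$ implies $B_{ji}\ne0$, and the graph that joins distinct $i,j$ when
$B_{ij}\neq0$ is connected.
\end{definition}

\begin{definition}
Let $V$ be a nonzero finite-dimensional vector space over $\FF$. A {\it band
pair of width $r$} on $V$ consists of linear transformations $A,A^*$ of $V$,
each with $\dim V$ distinct eigenvalues, such that:
\begin{enumerate}
\item in some eigenbasis of $A$, the matrix of $A^*$ is connected of width $r$;
\item in some eigenbasis of $A^*$, the matrix of $A$ is connected of width $r$.
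\end{enumerate}
The star is only a label.
\end{definition}

Connectedness is a mild condition. If $A,A^*$ are Hermitian and satisfy the
other requirements, then they form an orthogonal direct sum of band pairs.

The band pairs of width $1$ are the Leonard pairs of Terwilliger \cite{T}. His
classification \cite[Theorem 1.9]{T} recasts the theorem of Leonard
\cite{L,BI}. At its core is the fact that the eigenvalues, about which nothing
is assumed, are forced onto a lattice. Both eigenvalue sequences have the form
$a+bq^i+cq^{-i}$ with a common $q$, or both have the form $a+bi+ci^2$, or both
have the form $a+(b+ci)(-1)^i$. We ask whether this rigidity is peculiar to
width $1$. Two examples show what an answer must allow for.

\begin{example}\label{ex:local}
Let $P$ be a product of two block diagonal matrices with $2\times2$ blocks, the
blocks of the second being offset by one place. Let $A$ and $\Theta^*$ be
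diagonal, and put $A^*=P\Theta^*P^{-1}$. Both $P$ and $P^{-1}$ have width $2$,
so generic choices give a band pair of width $4$. Its eigenvalues obey no law.
\end{example}

\begin{example}\label{ex:matrix}
Let $B,B^*$ be a Leonard pair and let $M,M^*$ be $k\times k$ matrices of
polynomials of degree at most $e$. If $M(B)$ and $M^*(B^*)$ each have distinct
eigenvalues, then each has width $k(e+1)$ in an eigenbasis of the other. For
instance, let $d\ge 1$ and let $B,B^*$ both have eigenvalues $d-2s$
$(0\le s\le d)$. Then
\[
A=\begin{pmatrix}B&I\\ I&0\end{pmatrix},\qquad
A^*=\begin{pmatrix}B^*&I\\ I&0\end{pmatrix}
\]
is a band pair of width $3$, with eigenvalues
$\frac12\bigl(d-2s\pm\sqrt{(d-2s)^2+4}\bigr)$.
\end{example}

Our main theorem says that every band pair behaves like one of these two
examples. To state it we need one more notion.

\begin{definition}\label{def:form}
Let $0\ne q\in\FF$. Put $\tau z=qz$ if $q\ne1$, and $\tau z=z+1$ if $q=1$. An
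ordered pair $(A,A^*)$ of linear transformations has a {\it lattice form of type
$(k,q)$ and complexity $C$} if $1\le k\le C$ and there exist
\begin{enumerate}
\item a set $S$ obtained from an interval of integers by deleting at most $C$
elements;
\item rows of vectors $f_s=(f_{s,1},\ldots,f_{s,k})$ for $s\in S$, which together
form a basis for a subspace of codimension at most $C$;
\item an integer $m\le C$ and $k\times k$ matrices $M(z)$, $N_t(z)$ $(|t|\le m)$
of rational functions of degree at most $C$, the entries of $M$ being Laurent
polynomials if $q\neq1$ and polynomials if $q=1$;
\item a scalar $\zeta$ with $\tau\zeta\neq\zeta$;
\end{enumerate}
such that
\begin{align}
Af_s&=f_s\,M(\tau^s\zeta) &&(s\in S),\label{eq:A}\\
A^*f_s&=\sum_{t=-m}^m f_{s+t}\,N_t(\tau^s\zeta) &&(s-m,\ldots,s+m\in S).
\label{eq:As}
\end{align}
\end{definition}

\begin{theorem}\label{thm:main}
For each $r$ there is a constant $C=C(r)$ such that every band pair $A,A^*$ of
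width $r$ satisfies at least one of the following.
\begin{enumerate}
\item Every eigenvector of $A$ is a linear combination of at most $C$
eigenvectors of $A^*$, and every eigenvector of $A^*$ is a linear combination of
at most $C$ eigenvectors of $A$.
\item The pairs $(A,A^*)$ and $(A^*,A)$ have lattice forms of complexity $C$ and
of the same type $(k,q)$. Moreover there are nonzero polynomials $p,p^*$ in two
variables, of degree at most $C$, such that
\begin{equation}\label{eq:rel}
\sum_{a,b}p_{ab}\,A^aA^*A^b=0,\qquad \sum_{a,b}p^*_{ab}\,A^{*a}AA^{*b}=0.
\end{equation}
\end{enumerate}
\end{theorem}

\noindent We prove Theorem \ref{thm:main} in Section \ref{sec:proof}.

\medskip
Thus a single eigenvector of $A$ that involves more than $C$ eigenvectors of
$A^*$ makes the whole pair rigid. All but boundedly many eigenvalues, and all
but boundedly many columns of the two band matrices, are then given by formulas
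whose size does not depend on $\dim V$. The common type $(k,q)$ is the
counterpart of condition (v) in \cite[Theorem 1.9]{T}, and (\ref{eq:rel}) is the
counterpart of the tridiagonal relations \cite[Theorem 1.12]{T}. The three forms
of eigenvalues in Leonard's theorem have types $(1,q)$, $(1,1)$ and $(2,1)$.

There is also a version for infinite matrices. It concerns the fully discrete
form of the bispectral problem of Duistermaat and Gr\"unbaum \cite{DG}, with
operators of arbitrary order on both sides.

\begin{theorem}\label{thm:inf}
Let $I,I^*$ be infinite intervals of integers. Let $B^*,\Theta$ be matrices over
$\FF$ indexed by $I$, and let $B,\Theta^*$ be indexed by $I^*$. Assume $B,B^*$
are connected of finite width, and that each of $\Theta,\Theta^*$ is diagonal
with distinct diagonal entries. Suppose an $I^*\times I$ matrix $\Psi$ satisfies
\[
B\Psi=\Psi\Theta,\qquad \Theta^*\Psi=\Psi B^*,
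\]
and some column of $\Psi$ has infinitely many nonzero entries. Then the pairs
$(\Theta,B^*)$ and $(\Theta^*,B)$, acting on finitely supported vectors, have
lattice forms of the same type and of finite complexity.
\end{theorem}

\noindent This too is proved in Section \ref{sec:proof}. When one of the two
matrices is tridiagonal we can say more.

\begin{theorem}\label{thm:tri}
For each $r$ there is a constant $C$ with the following property. Let $A,A^*$ be
a band pair of width $r$ such that $A$ is irreducible tridiagonal in an
eigenbasis of $A^*$. Then there is a nonconstant polynomial $\pi$ of degree at
most $C$ such that the spectrum of $A$ differs in at most $C$ elements from
$\pi^{-1}\{x_0,\ldots,x_n\}$, where $x_s=a+bq^s+cq^{-s}$ or $x_s=a+bs+cs^2$ for
suitable scalars $a,b,c,q$.
\end{theorem}

\noindent The proof is in Section \ref{sec:app}, where we interpret the result
for orthogonal polynomials and distance-regular graphs.

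\medskip
We comment on earlier work. For three-term equations the lattice is derived in
\cite{L,BI,T,VZ}. For equations of higher order, the work known to us takes the
lattice as given. Large families of orthogonal polynomials satisfying such
equations were constructed by Haine and Iliev \cite{HI}, Iliev \cite{I}, Dur\'an
and de la Iglesia \cite{DI}, and Dur\'an \cite{D}, among others. For
differential operators, where there is no grid to find, the Bochner--Krall
problem was recently solved by Castillo and Shapiro \cite{CS}. Theorems
\ref{thm:main} and \ref{thm:inf} show that arithmetic and geometric progressions
cannot be avoided at any order, provided one admits matrix coefficients.

Several ideas in the proof have precedents. Counting the operators that have
bounded order on both sides is done for Leonard pairs by Nomura and Terwilliger
\cite{NT}, and for differential operators by Casper and Yakimov \cite{CY}. The
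principle that an algebra of quadratic growth should come from a curve with an
automorphism is due to Artin and Stafford \cite{AS}, although their theorem does
not apply here. The way we recover $q$ from a skew field is that of Alev and
Dumas \cite{AD}. The main outside result we use is Trofimov's theorem on graphs
of polynomial growth \cite{Tr}.

Here is the plan. In Section \ref{sec:limit} we pass to a limit in which the
eigenvalues are transcendental. In Section \ref{sec:group} we find that field
automorphisms act on the limiting graph with finitely many orbits. The graph has
linear growth, and in Sections \ref{sec:pos} and \ref{sec:curve} this produces
the map $\tau$. Section \ref{sec:two} matches the two sides. Sections
\ref{sec:win}--\ref{sec:proof} carry the structure back to the given matrices.

Two things are left open. Our proof gives no explicit value for $C(r)$. Also, we
do not determine which matrices $M,N_t$ occur, so Theorem \ref{thm:main} is a
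structure theorem and not a parametrization of the band pairs.

\section{Passage to a limit}\label{sec:limit}

\begin{definition}\label{def:ultra}
Fix $r$ and a sequence of band pairs of width $r$ whose dimensions tend to
infinity; the fields may vary. Take the ultraproduct along a nonprincipal
ultrafilter. We obtain an algebraically closed field $K$ of characteristic zero,
a $K$-space $V$ with maps $A,A^*$, and index sets $I,I^*$. For $i\in I$ we have
an eigenvector $u_i$ of $A$, its eigenvalue $\theta_i$, and the coordinate
functional $u^i$. For $n\in I^*$ we have $v_n,\theta^*_n,v^n$ belonging to
$A^*$. The sets $I,I^*$ are graphs, and by a {\it component} we mean a connected
component in the ordinary sense. The {\it support} of $u_i$ is
$\{n: v^n(u_i)\ne0\}$, and that of $u^i$ is $\{n:u^i(v_n)\neq0\}$.
\end{definition}

A set is {\it internal} if it is an ultraproduct of sets. We use two standard
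facts \cite[Theorems 4.1.9, 6.1.1]{CK}. By {\L}o\'s's theorem, a first-order
statement holds in the ultraproduct exactly when it holds in almost all factors.
By {\it saturation}, if countably many internal sets have empty intersection,
then so do finitely many of them. In particular an infinite internal set, such
as $K$, is uncountable.

Every component is countably infinite, and a ball of radius $t$ has at most
$2rt+1$ vertices. Let $K\langle A,A^*\rangle$ be the free algebra on two
letters. For an element $W$ write $W_{ij}=u^i(Wu_j)$. For a component $\Delta$
of $I$, let $V_\Delta$ and $V^\Delta$ be the spans of the $u_i$ and the $u^i$
with $i\in\Delta$. These are a left and a right module for the free algebra,
with a common annihilator $\pp(\Delta)$. We use the same notation for the
components of $I^*$.

\begin{lemma}\label{lem:simple}
\begin{enumerate}
\item The modules $V_\Delta$ and $V^\Delta$ are simple.
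\item Let $i\in\Delta\subseteq I$ and $n\in\Delta^*\subseteq I^*$, where
$\Delta,\Delta^*$ are components. If $v^n(u_i)\ne0$, then the pairing
$V^{\Delta^*}\times V_\Delta\to K$ is nondegenerate and
$\pp(\Delta)=\pp(\Delta^*)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The eigenvalues are distinct, so a nonzero submodule contains some $u_j$. If
$i$ is adjacent to $j$, then $u_i$ is a multiple of
$\prod_l(A-\theta_l)A^*u_j$, where $l$ runs over the at most $2r$ other indices
occurring in $A^*u_j$. So the submodule is $V_\Delta$. The same argument applies
to $V^\Delta$.

(ii) The two radicals of the pairing are proper submodules, hence zero. So $W$
vanishes on one module exactly when it vanishes on the other.
\end{proof}

\begin{definition}\label{def:R}
From here through Section \ref{sec:prop} we assume that some $u_j$ has infinite
support. Let $\Gamma_0$ be the component of $j$. Let $K_0$ be any countable
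algebraically closed subfield of $K$ containing the entries of $A,A^*$ on
$\Gamma_0$. Put
\[
\pp=\pp(\Gamma_0)\cap K_0\langle A,A^*\rangle,\qquad
R=K_0\langle A,A^*\rangle/\pp .
\]
Let $R_{a,b}$ be the span in $R$ of the words with at most $a$ letters $A$ and
at most $b$ letters $A^*$. A component is {\it generic} if none of its
eigenvalues lies in $K_0$.
\end{definition}

Only countably many indices lie in components that are not generic. The same
holds with $K_0$ replaced by any countable field. So we may choose $n$ in the
support of $u_j$ whose component $\Gamma^*$ is generic. Put
$\lambda=\theta^*_n$, and let $K_1$ be the algebraic closure of $K_0(\lambda)$
in $K$.

The restriction of $v^n$ to $V_{\Gamma_0}$ is a nonzero left eigenvector of a
matrix over $K_0$, with eigenvalue $\lambda\notin K_0$. Hence it has infinitely
many nonzero coordinates. So the internal set $\{i:v^n(u_i)\ne0\}$ is
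uncountable, and it meets a component $\Gamma$ with no eigenvalue in $K_1$. We
fix $\Gamma$ and $\Gamma^*$. By Lemma \ref{lem:simple}, $R$ acts faithfully on
$V_\Gamma$ and on $V_{\Gamma^*}$. Since $v^n$ is nonzero on $V_\Gamma$,
\begin{equation}\label{eq:notonto}
(A^*-\lambda)V_\Gamma\neq V_\Gamma .
\end{equation}

\begin{lemma}\label{lem:dim}
There is a constant $\kappa$ such that the following hold for all $a,b$.
\begin{enumerate}
\item $\dim R_{a,b}\le\kappa(a+1)(b+1)$.
\item The elements of $\bigcup_bR_{a,b}$ that commute with $A$ form a space of
dimension at most $\kappa(a+1)$. The same holds with the roles of $A,A^*$
exchanged.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U$ be the $K_0$-span of the $u_i$ with $i\in\Gamma_0$. Suppose
$w_1,\ldots,w_e\in U$ are independent over $K_0[A^*]$, and involve only indices
in a ball of radius $c$. Applying $A^{*0},\ldots,A^{*t}$ gives
$e(t+1)\le2r(c+t)+1$ for all $t$, so $e\le2r$. Take $e$ maximal.

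Let $l\in\Gamma^*$. If $v^l$ vanished on $w_1,\ldots,w_e$ then it would vanish
on $U$, because $\theta^*_l$ is transcendental over $K_0$. This contradicts
Lemma \ref{lem:simple}(ii). As $K$ is uncountable, some $K$-linear combination
$w$ of $w_1,\ldots,w_e$ has $v^l(w)\ne0$ for all $l\in\Gamma^*$.

Now consider the $W\in R$ whose matrix on $\Gamma^*$ joins only vertices at
distance at most $a$, and whose matrix on $\Gamma_0$ joins only vertices at
distance at most $b$. Suppose $WA^{*t}w=0$ for $0\le t\le2ra$. Then for
$h\in\Gamma^*$,
\[
\sum_l v^h(Wv_l)\,\theta^{*t}_l\,v^l(w)=0\qquad(0\le t\le 2ra).
\]
The sum has at most $2ra+1$ nonzero terms, so $W=0$ by Vandermonde's
determinant. Thus $W$ is determined by its columns on a ball of radius $c+2ra$
in $\Gamma_0$. Each column has at most $2rb+1$ available entries, all in $K_0$.
So these $W$ form a space of dimension at most $\kappa(a+1)(b+1)$. This gives
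(i). It also gives (ii), since an element commuting with $A$ is diagonal on
$\Gamma_0$, and one commuting with $A^*$ is diagonal on $\Gamma^*$.
\end{proof}

Sections \ref{sec:group}--\ref{sec:curve} use only Lemma \ref{lem:dim} and the
faithful action of $R$ on the generic component $\Gamma$. They therefore apply
equally to $\Gamma^*$, with $A$ and $A^*$ exchanged.

\section{A group of symmetries}\label{sec:group}

\begin{definition}
Regard $R$ as an algebra of matrices indexed by $\Gamma$. Since $\Gamma$ is
generic, the field $F=K_0(A)$ acts on $V_\Gamma$. Let $\RR$ be the algebra
generated by $R$ and $F$, and let $Z$ be the set of diagonal matrices in $\RR$.
For $i\in\Gamma$ define $\chi_i:Z\to K$ by $\chi_i(Y)=Y_{ii}$. For
$p\in K_0[x,y]$ put $p\cdot W=\sum p_{ab}A^aWA^b$, so that
$(p\cdot W)_{ij}=p(\theta_i,\theta_j)W_{ij}$.
\end{definition}

\begin{lemma}\label{lem:ore}
\begin{enumerate}
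\item For each $W\in R$ there is $p\ne0$ with $p\cdot W=0$.
\item $\RR=FR=RF$.
\item The diagonal part of any $W\in\RR$ lies in $FWF$.
\item $Z$ is a finite product of finite extensions of $F$. Each of its maximal
ideals is the kernel of some $\chi_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The $(t+1)^2$ elements $A^aWA^b$ with $a,b\le t$ lie in a space of dimension
$O(t)$, by Lemma \ref{lem:dim}(i).

(ii) Nonzero polynomials in $A$ are invertible, so we may assume $p$ has no
factor in one variable. Then each nonzero $g\in K_0[y]$ is invertible in
$K_0(x)[y]/(p)$. Hence $Wg(A)^{-1}\in FR$. Thus $RF\subseteq FR$, and the
reverse inclusion is symmetric.

(iii) We may assume $W\in R$. Write $p=(x-y)^ep_1$ with $p_1(x,x)\ne0$. The
diagonal part of $W$ is $p_1(A,A)^{-1}(p_1\cdot W)$.

(iv) If $Y_1,\ldots,Y_e\in Z\cap R$ are independent over $F$, then Lemma
\ref{lem:dim}(ii), applied to the $A^tY_l$, gives $e\le\kappa$. So $Z$ is a
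reduced commutative $F$-algebra of finite dimension. The kernels of the $\chi_i$
are maximal ideals with zero intersection, so there are no others.
\end{proof}

Fix $o\in\Gamma$ and let $\Omega$ be the algebraic closure of $K_0(\theta_o)$ in
$K$. By (i) with $W=A^*$, every $\theta_i$ with $i\in\Gamma$ lies in $\Omega$.
By (iv), the field $F_i=\chi_i(Z)$ is a finite extension of $K_0(\theta_i)$, with
algebraic closure $\Omega$.

Put $V_\Omega=(\Omega\otimes R)u_o$. The proof of Lemma \ref{lem:simple}(i) uses
only coefficients from $\Omega$. So $V_\Omega$ is the sum of its intersections
with the lines $Ku_i$, and elements of $\Omega\otimes R$ embed each of these
intersections in any other. By (iii), $V_\Omega\cap Ku_o=\Omega u_o$. After
rescaling the $u_i$ we may therefore assume
$V_\Omega=\bigoplus_{i\in\Gamma}\Omega u_i$.

By (ii), $\RR$ is a ring of fractions of $R$. So it acts on $V_\Delta$ for every
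generic component $\Delta\subseteq I$ annihilated by $\pp$. The subring $Z$
commutes with $A$, so it acts diagonally, and $\chi_l$ is defined for
$l\in\Delta$. The next lemma says that one character determines the whole
component.

\begin{lemma}\label{lem:recon}
Let $\Delta\subseteq I$ be a generic component annihilated by $\pp$, and let
$l\in\Delta$. Then there are $i\in\Gamma$ and a $K_0$-embedding
$\sigma:\Omega\to K$ with $\chi_l=\sigma\chi_i$. For any such $i$ and $\sigma$
there is a $\sigma$-semilinear map $V_\Omega\to V_\Delta$ that commutes with $R$
and sends $u_i$ to $u_l$. It induces an isomorphism
$K\otimes_\sigma V_\Omega\cong V_\Delta$.
\end{lemma}

\begin{proof}
The first assertion follows from Lemma \ref{lem:ore}(iv). The formula for the
diagonal part gives $W_{ll}=\sigma(W_{ii})$ for $W\in R$. Let
$W\in\Omega\otimes R$, and let $W^\sigma\in K\otimes R$ be its image under
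$\sigma\otimes1$. By simplicity, $Wu_i=0$ exactly when $(UW)_{ii}=0$ for all
$U\in R$. Likewise $W^\sigma u_l=0$ exactly when $(UW^\sigma)_{ll}=0$ for all
$U\in R$. These conditions agree, so $Wu_i\mapsto W^\sigma u_l$ is well defined.
It induces a nonzero map between simple $K\otimes R$-modules.
\end{proof}

\begin{definition}
Let $G$ be the group of automorphisms $\sigma$ of $\Omega$ over $K_0$ that have a
{\it lift}, meaning a $\sigma$-semilinear bijection of $V_\Omega$ commuting with
$R$.
\end{definition}

A linear map commuting with $A$ and $A^*$ is scalar, so a lift is unique up to a
scalar. Hence $G$ acts by conjugation on $\operatorname{End}_\Omega V_\Omega$. A
lift permutes the lines $\Omega u_i$, so $G$ also acts on the graph $\Gamma$. We
have $\theta_{\sigma i}=\sigma\theta_i$ and $\chi_{\sigma i}=\sigma\chi_i$.

\begin{lemma}\label{lem:G}
\begin{enumerate}
\item $G$ has finitely many orbits on $\Gamma$. The stabilizer of $i$ is
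$G_i=\Gal(\Omega/F_i)$.
\item $\RR$ is the ring of $G$-invariant elements of
$\operatorname{End}_\Omega V_\Omega$.
\item $\RR$ is simple, and every nonzero ideal of $R$ contains a nonzero
polynomial in $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose $\chi_i,\chi_l$ have the same kernel. The resulting isomorphism
$F_i\to F_l$ extends to an automorphism of $\Omega$. By Lemma \ref{lem:recon},
every such extension lies in $G$ and sends $i$ to $l$. Both assertions follow.

(ii) The elements of $\RR$ are invariant. An invariant matrix is supported on
finitely many $G$-orbits of pairs, by (i). The ring $Z\otimes_{K_0}Z$ acts on
$\RR$, and it multiplies the $(i,j)$ entry by the values of
$\chi_i\otimes\chi_j$. These values form the field $F_iF_j$. As in (i), two pairs
give the same maximal ideal of $Z\otimes Z$ exactly when they lie in one orbit.
By the Chinese remainder theorem, the part of any $W\in\RR$ supported on one
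orbit lies in $\RR$.

So for each $(i,j)$ there is $W\in\RR$ supported on the orbit of $(i,j)$, with
$W_{ij}\ne0$. Let $Y$ be any invariant matrix supported on that orbit. The ratio
$Y_{ij}/W_{ij}$ is fixed by $G_i\cap G_j$, so it lies in $F_iF_j$. Hence some
element of $ZWZ$ has the same $(i,j)$ entry as $Y$, and by invariance it equals
$Y$.

(iii) By Lemma \ref{lem:simple}(i), a nonzero ideal of $\RR$ contains for each
$i$ an element with nonzero $(i,i)$ entry. It contains the diagonal part of that
element. So its intersection with $Z$ lies in no maximal ideal of $Z$, and it
contains $1$. For $0\neq W\in R$ this gives $1\in F(RWR)F$. Now clear
denominators.
\end{proof}

\section{Positions along the graph}\label{sec:pos}

We need the following theorem of Trofimov \cite{Tr}. Let a connected, locally
finite, vertex-transitive graph have polynomial growth. Then its vertex set has
a partition into finite classes, invariant under all automorphisms, such that
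the automorphism group of the quotient graph has finite vertex stabilizers.

We also use that an infinite finitely generated group of linear growth is
virtually cyclic \cite{WD}. Such a group maps onto $\ZZ$ or onto the infinite
dihedral group, with finite kernel.

\begin{definition}
Let $\tau,\rho$ act on $\frac12\ZZ$ by $\tau s=s+1$ and $\rho s=-s$. We refer to
the groups $\langle\tau\rangle$ and $\langle\tau,\rho\rangle$ as the
{\it cyclic} and the {\it dihedral} case.
\end{definition}

\begin{lemma}\label{lem:pos}
There is a homomorphism from $G$ onto $\bar G=\langle\tau\rangle$ or
$\bar G=\langle\tau,\rho\rangle$ with the following properties.
\begin{enumerate}
\item There is a $G$-equivariant map $\Gamma\to\frac12\ZZ$ with finite fibres.
It takes the value $0$, and in the cyclic case it takes values in $\ZZ$.
\item The preimage in $G$ of a finite subgroup $H\le\bar G$ is
$\Gal(\Omega/L_H)$, where $L_H$ is a function field in one variable over $K_0$.
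\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:G}(i), every vertex is within some distance $c$ of the orbit
$Go$. Join two vertices of $Go$ when their distance is at most $2c+1$. This gives
an infinite connected vertex-transitive graph of linear growth. Apply Trofimov's
theorem. The group induced by $G$ on the quotient graph is transitive with
finite stabilizers. So it is finitely generated, infinite, and of linear growth.
This gives the map $G\to\bar G$.

By construction each $G_i$ has finite image in $\bar G$. The preimage $\tilde H$
of a finite subgroup $H$ has finite orbits on $\Gamma$. Also, the pointwise
stabilizer $G_E$ of a large enough finite set $E\subseteq\Gamma$ has trivial
image.

(i) Choose one vertex $i$ in each orbit, and send it to a point fixed by the
image of $G_i$; in the cyclic case use $0$. Extend equivariantly. Each fibre is
a finite union of orbits of some $\tilde H$. If necessary, shift all values by
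$\frac12$.

(ii) Take $E$ stable under $\tilde H$, and let $F_E$ be the compositum of the
$F_i$ for $i\in E$. Then $G_E=\Gal(\Omega/F_E)$ is normal of finite index in
$\tilde H$. Let $L_H$ be the field of invariants of $\tilde H/G_E$ in $F_E$.
\end{proof}

We call the image of a vertex in $\frac12\ZZ$ its {\it position}. Let $k_s$ be
the number of vertices at position $s$, and put $k=k_0+k_{1/2}$. Let $L$ be the
field in (ii) for the trivial subgroup. The group $\bar G$ acts faithfully on
$L$.

The next proof uses Galois descent, Hilbert's Theorem 90, and Tsen's theorem
that every central simple algebra over $L_H$ is a matrix algebra; see \cite{GS}.

\begin{lemma}\label{lem:basis}
For each $s\in\frac12\ZZ$, the span in $V_\Omega$ of the $u_i$ at position $s$
has a basis $e_{s,1},\ldots,e_{s,k_s}$ such that every $\sigma\in G$ has a lift
sending each $e_{s,a}$ to $e_{\sigma s,a}$.
\end{lemma}

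\begin{proof}
We first choose the lifts so that they form an action of $G$. Suppose the lifts
of some Galois group inside $G$ preserve a line $\Omega w$. Normalize them to fix
$w$. They then form an action. The action is continuous, because it fixes the
spanning set $Rw$. This applies in particular to $G_i$, with $w=u_i$.

Let $\tilde H$ and $E$ be as in the last proof. Then $\tilde H$ acts semilinearly
on the endomorphism algebra of $\sum_{i\in E}\Omega u_i$, and continuously by
what was just said. The invariants form a central simple algebra over $L_H$. By
Tsen's theorem there is an invariant idempotent of rank one. So the lifts of
$\tilde H$ preserve a line.

Let $G'$ be the kernel of $G\to\bar G$. In the dihedral case, $G$ is the amalgam
over $G'$ of the stabilizers of the positions $0$ and $\frac12$. Normalize the
lifts of the first stabilizer by a stable line. A line stable under the second
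contains a nonzero vector fixed by $G'$, by Hilbert's Theorem 90. Use that vector
to normalize the second. The two actions agree on $G'$, so they define an action
of $G$.

In the cyclic case $G=G'\rtimes\ZZ$. Normalize the lifts of $G'$ to fix a vector
$w$. A lift of the generator of $\ZZ$ sends $\Omega w$ to a $G'$-stable line.
Scale it so that the image of $w$ is fixed by $G'$. Again we get an action of
$G$.

For $s=0,\frac12$, Galois descent gives a basis fixed by the stabilizer of $s$.
Transport these bases by $G$.
\end{proof}

\begin{definition}\label{def:D}
For $s\in\ZZ$, let $f_s$ be the row of the $k$ basis vectors at positions $s$ and
$s+\frac12$. Let $\DD=L[T,T^{-1}]$ be the skew Laurent ring with $Ta=\tau(a)T$.
Let $a\in L$ multiply $f_s$ by $\tau^s(a)$, and put $Tf_s=f_{s-1}$. In this way
$\Mat_k(\DD)$ acts faithfully on $V_\Gamma$.
\end{definition}

By Lemma \ref{lem:basis} we have $\RR\subseteq\Mat_k(\DD)$. So there are
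$m\ge1$ and $M,N_t\in\Mat_k(L)$ with
\begin{equation}\label{eq:model}
Af_s=f_s\,\tau^s(M),\qquad A^*f_s=\sum_{|t|\le m}f_{s+t}\,\tau^s(N_t)
\qquad(s\in\ZZ).
\end{equation}

\section{The curve is rational}\label{sec:curve}

So far $L$ could be an elliptic function field, with $\tau$ a translation. We
exclude this by looking at the poles of the eigenvalues.

\begin{definition}
Let $\mathcal C$ be the smooth projective curve over $K_0$ with function field
$L$. Let $\Phi$ be the characteristic polynomial of $M$. By a {\it pole} of
$\Phi$ we mean a pole on $\mathcal C$ of one of its coefficients. Valuations of
$\Omega$ are understood to be trivial on $K_0$.
\end{definition}

\begin{lemma}\label{lem:h}
For $l\in\Gamma$ there are a constant $c$ and elements $Y_t\in Z\cap R_{t+c,c}$
$(t\ge0)$ such that
\[
h_t:=\chi_o(Y_t)=\sum_{i\in G_ol}w_i\,\theta_i^t ,
\]
where the $w_i$ are nonzero and independent of $t$. The sum has at most $2k$
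terms.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:G}(ii) and Lemma \ref{lem:ore}(ii), there is a nonzero
$U\in R$ supported on the orbit of $(o,l)$. Take $U'\in R$ with $U'_{lo}\ne0$.
The matrices $UA^tU'$ are all supported on the same finitely many orbits of
pairs. Choose $p\in K_0[x,y]$ that vanishes at $(\theta_i,\theta_j)$ for those
pairs with $i\ne j$, and has $p(x,x)\ne0$. Put $Y_t=p\cdot(UA^tU')$. Then
$w_i=p(\theta_o,\theta_o)U_{oi}U'_{io}$, which is nonzero by invariance. The
image of $G_o$ in $\bar G$ has order at most $2$, so $|G_ol|\le2k$.
\end{proof}

\begin{lemma}\label{lem:poles}
Every pole of $\Phi$ is a periodic point of $\tau$.
\end{lemma}

\begin{proof}
Suppose not, and let $\nu$ be a valuation of $\Omega$ above a pole that is not
periodic. The $\theta_i$ are the roots of the polynomials $\tau^s(\Phi)$, and
only finitely many of these have a pole at the given point. So
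$\Pi=\{i:\nu(\theta_i)<0\}$ is finite and nonempty.

Fix an integer $e>2k\kappa$. Choose $\sigma_1,\ldots,\sigma_e\in G$ such that
vertices in different sets $\sigma_\alpha\Pi$ are at different distances from
$o$. Put $\nu_\alpha=\nu\circ\sigma_\alpha^{-1}$ and pick
$l_\alpha\in\sigma_\alpha\Pi$. Let $h_{\alpha,t}$ be the sequence from Lemma
\ref{lem:h} for $l_\alpha$.

For $\beta\ne\alpha$ the orbit $G_ol_\beta$ misses $\sigma_\alpha\Pi$. So there
is a constant $b$ with
\begin{equation}\label{eq:b}
\nu_\alpha(h_{\beta,t})\ge b\qquad(\beta\neq\alpha,\ t\ge0).
\end{equation}

Let $-\mu<0$ be the least value of $\nu_\alpha(\theta_i)$ on $G_ol_\alpha$, and
put $d_t=\min_{t'\le t}\nu_\alpha(h_{\alpha,t'})$. Inverting a Vandermonde matrix
expresses each $w_i\theta_i^t$ through at most $2k$ consecutive terms of the
sequence, with coefficients independent of $t$. Hence $d_t\le-\mu t+O(1)$.

On the other hand, the sequence satisfies a monic linear recurrence whose
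coefficients are elementary symmetric functions of these $\theta_i$. Hence
$d_{t+1}\ge d_t-2k\mu$ for $t\geq2k$. It follows that the numbers
$\nu_\alpha(h_{\alpha,t'})$ with $t'\le t$ include at least $t/(2k)-O(1)$
distinct values below $b$.

For each $\alpha$ select one term $h_{\alpha,t'}$ for each such value. By
(\ref{eq:b}), all the selected terms together are linearly independent over
$K_0$. Lemma \ref{lem:dim}(ii) now gives $et/(2k)\le\kappa t+O(1)$ as
$t\to\infty$. This contradicts the choice of $e$.
\end{proof}

\begin{theorem}\label{thm:curve}
We have $L=K_0(z)$, where one of the following holds.
\begin{enumerate}
\item $\tau z=qz$ with $q\in K_0$ not a root of unity, and $M$ is conjugate over
$L$ to a matrix over $K_0[z,z^{-1}]$. In the dihedral case $\rho z=z^{-1}$.
\item $\tau z=z+1$, and $M$ is conjugate over $L$ to a matrix over $K_0[z]$. In
the dihedral case $\rho z=-z$. Here we put $q=1$.
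\end{enumerate}
\end{theorem}

\begin{proof}
The roots of $\Phi$ are not in $K_0$, so $\Phi$ has a pole. Thus $\tau$ is an
automorphism of $\mathcal C$ of infinite order with a periodic point. A curve of
genus at least $2$ has finitely many automorphisms. In genus $1$ some power of
$\tau$ would be a translation of infinite order, which has no periodic point. So
$\mathcal C$ is the projective line.

In a suitable coordinate, $\tau$ has one of the two stated forms. Its periodic
points are $0,\infty$ in the first case and $\infty$ in the second. By Lemma
\ref{lem:poles}, $M$ is integral over $K_0[z,z^{-1}]$ or $K_0[z]$ respectively.
So $M$ preserves a lattice in $L^k$ over that principal ideal domain. Finally,
$\rho\tau\rho=\tau^{-1}$ forces $\rho z=c/z$ or $\rho z=c-z$, and we rescale or
translate $z$.
\end{proof}

\section{Comparing the two sides}\label{sec:two}

\begin{definition}
Let $\QQ$ be the skew field of fractions of $\DD$. Let $\RR^*,\DD^*,\QQ^*,k^*,q^*$
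be the objects obtained from $\Gamma^*$ in the way that $\RR,\DD,\QQ,k,q$ were
obtained from $\Gamma$.
\end{definition}

\begin{lemma}\label{lem:embed}
There are embeddings of $K_0$-algebras $\RR^*\to\Mat_k(\QQ)$ and
$\RR\to\Mat_{k^*}(\QQ^*)$.
\end{lemma}

\begin{proof}
Let $0\ne g\in K_0[x]$. If $g(A^*)$ is singular in $\Mat_k(\QQ)$, then
$g(A^*)W=0$ for some nonzero $W\in\Mat_k(\DD)$. So $g(A^*)$ kills a nonzero
$w\in V_\Gamma$. Since $\Gamma^*$ is generic, $v^l(w)=0$ for all $l\in\Gamma^*$.
This contradicts Lemma \ref{lem:simple}(ii). Hence $R\to\Mat_k(\QQ)$ extends to
the ring of fractions $\RR^*$, and the extension is injective because $\RR^*$ is
simple.

Similarly, if $Wg(A)=0$ with $W\in\Mat_{k^*}(\DD^*)$, then the rows of $W$ are
elements of $V^{\Gamma^*}$ that vanish on $g(A)V_\Gamma=V_\Gamma$. So $W=0$, and
we obtain the second embedding.
\end{proof}

\begin{theorem}\label{thm:same}
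We have $k^*=k$ and $q^*=q^{\pm1}$.
\end{theorem}

\begin{proof}
For $1\le a\le k$, let $E_a$ be the coordinate projection onto the span of the
$f_{s,a}$ $(s\in\ZZ)$. By Lemmas \ref{lem:G}(ii) and \ref{lem:basis}, these are
$k$ nonzero orthogonal idempotents of $\RR$. So $k\le k^*$ by Lemma
\ref{lem:embed}, and by symmetry $k=k^*$. The image of $E_1$ then has rank one,
so $E_1\RR E_1$ embeds in $\QQ^*$.

Suppose $q\ne1$. We claim that $E_1\RR E_1$ has nonzero elements with
$Y_0Y_1=qY_1Y_0$. In the cyclic case $E_1\RR E_1=\DD$, and we take $Y_0=T$,
$Y_1=z$. In the dihedral case $E_1\RR E_1$ consists of the elements of $\DD$
fixed by $z\mapsto z^{-1}$, $T\mapsto T^{-1}$. Here put $\delta(z)=z-z^{-1}$ and
\[
Y_0=\delta(z)^{-1}(T-T^{-1}),\qquad Y_1=\delta(z)^{-1}(zT-z^{-1}T^{-1}).
\]
In $\delta(z)(Y_0Y_1-qY_1Y_0)$ the terms in $T^{\pm2}$ cancel, and what remains
is
\[
\frac{qz-(qz)^{-1}}{\delta(qz)}-\frac{z/q-q/z}{\delta(z/q)}=0 .
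\]
This proves the claim.

Every nonzero element of $\QQ^*$ has a leading term $aT^n$, where $a$ is a
rational function, and leading terms multiply. Let the images of $Y_0,Y_1$ have
leading terms $aT^n$ and $bT^{n'}$. Writing $\tau^*$ for the shift of $\DD^*$, we
get
\[
q=\frac{\tau^{*n}(b)}{b}\cdot\frac{a}{\tau^{*n'}(a)} .
\]
The value of each factor at infinity is a power of $q^*$. So $q$ is a power of
$q^*$, as it also is when $q=1$. By symmetry $q$ and $q^*$ generate the same
group, which is trivial or infinite cyclic.
\end{proof}

Reversing the positions on $\Gamma^*$ if necessary, we assume from now on that
$q^*=q$.

\section{Windows}\label{sec:win}

We now understand one generic component. In this section we express its
structure by a condition that involves only boundedly many vectors.

\begin{definition}\label{def:X}
Fix a square root of $q$, so that $\tau^sz$ makes sense for $s\in\frac12\ZZ$. Put
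$x(z)=z$ in the cyclic case. In the dihedral case put $x(z)=z+z^{-1}$ if
$q\ne1$, and $x(z)=z^2$ if $q=1$. Define $X$ by $Xe_{s,a}=x(\tau^sz)e_{s,a}$, and
let $J$ be the projection onto the integer positions.
\end{definition}

By Lemma \ref{lem:G}(ii), $X$ and $J$ lie in $Z$. Fix a finite set
$\mathcal Z\subseteq Z$ that contains them and spans $Z$ over $F$. Each
$Y\in\mathcal Z$ satisfies $Yf_s=f_sM_Y(\tau^sz)$ for some $M_Y\in\Mat_k(L)$.

Write $Y=g(A)^{-1}W_Y$, with $W_Y\in K_0\langle A,A^*\rangle$ and one polynomial
$g$ for all $Y$. Let $Y$ also denote the diagonal map on $V$ with entries
$(W_Y)_{ii}/g(\theta_i)$, taken as $0$ when $g(\theta_i)=0$. On a generic
component annihilated by $\pp$, the two meanings agree.

Choose $m'$ so large that any two vertices of $\Gamma$ with positions in
$[-m-2,m+2]$ are joined by a path with positions in $[-m'+1,m'-1]$.

Next choose a finite set $\Sigma\subseteq K_0$ such that the following hold for
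$\zeta\in K\setminus\Sigma$ and $|s|\le m+m'$:
\begin{itemize}
\item the values $x(\tau^{-1}\zeta),x(\zeta),x(\tau\zeta)$ are defined and
distinct;
\item the matrices $M,N_t,M_Y$ are defined at $\tau^s\zeta$, and no eigenvalue of
$M(\tau^s\zeta)$ is a root of $g$;
\item the eigenvectors $u_i$ of $M(\tau^sz)$ specialize to an eigenbasis of
$M(\tau^s\zeta)$, and the nonzero entries of $A^*$ between them stay nonzero.
\end{itemize}
This is possible because only finitely many nonzero algebraic functions of $z$
are involved.

\begin{definition}
A {\it window} at $\zeta\in K\setminus\Sigma$ is a family of rows $w_s$ of $k$
vectors of $V$, for $|s|\le m+m'$, that are linearly independent together and
satisfy
\begin{align*}
Aw_s&=w_sM(\tau^s\zeta),\qquad Yw_s=w_sM_Y(\tau^s\zeta)\quad(Y\in\mathcal Z),\\
A^*w_s&=\sum_{|t|\le m}w_{s+t}N_t(\tau^s\zeta)\qquad(|s|\le m').
\end{align*}
If a window exists we call $\zeta$ {\it good}. The {\it block} of a good point
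$\zeta$ is the set of the $k$ indices $i$ such that $\theta_i$ is an eigenvalue
of $M(\zeta)$.
\end{definition}

On the block of $\zeta$ we have
\begin{equation}\label{eq:label}
(J_{ii},X_{ii})=(1,x(\zeta))\quad\text{or}\quad
(J_{ii},X_{ii})=(0,x(\tau^{1/2}\zeta)),
\end{equation}
and the first alternative occurs. In particular an index lies in at most two
blocks.

\begin{lemma}\label{lem:patch}
\begin{enumerate}
\item Blocks have bounded diameter. If $\zeta,\tau\zeta$ are good, then their
blocks are at bounded distance.
\item Suppose $\tau^s\zeta$ is good for all $s$ in an interval $S$. Then there
are rows $f_s$ $(s\in S)$ satisfying {\rm(\ref{eq:A}), (\ref{eq:As})}, where
$f_s$ is a basis for the span of the $u_i$ in the block of $\tau^s\zeta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the choice of $m'$ and $\Sigma$.

For (ii), let $w,w'$ be windows at $\zeta,\tau\zeta$. The linear map
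$w_{s+1}\mapsto w'_s$ commutes with $A$, so it is diagonal on the $u_i$. It also
commutes with $A^*$ wherever both windows prescribe $A^*$. So its diagonal
entries agree along the paths chosen above. After multiplying $w'$ by a scalar,
we have $w'_s=w_{s+1}$ for $|s|\le m$. Scale the windows along $S$ one after
another in this way, and let $f_s$ be the middle row of the window at
$\tau^s\zeta$.
\end{proof}

\begin{definition}
An index $i\in I$ is {\it regular} if it lies in some block, and if for each good
$\zeta$ whose block contains $i$, the points $\tau\zeta$, $\tau^{-1}\zeta$ and
(in the dihedral case) $\rho\zeta$ are good.
\end{definition}

The regular indices form an internal set.

\begin{lemma}\label{lem:regular}
Every index in a generic component $\Delta\subseteq I$ annihilated by $\pp$ is
regular.
\end{lemma}

\begin{proof}
For $\zeta\in K\setminus K_0$, let $V(\zeta)$ be the module obtained from
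(\ref{eq:model}) by substituting $\zeta$ for $z$. By Lemma \ref{lem:basis} it is
isomorphic to $V(\tau^{\pm1}\zeta)$, and in the dihedral case to $V(\rho\zeta)$.
By Lemma \ref{lem:recon}, $V_\Delta$ is isomorphic to some $V(\zeta)$. So every
$i\in\Delta$ lies in a block.

Now let $\zeta$ be any good point whose block contains $i\in\Delta$. Then
$\zeta\notin K_0$, because $\theta_i\notin K_0$. Extend $z\mapsto\zeta$ to an
embedding $\sigma:\Omega\to K$. There is $l\in\Gamma$ at position $0$ or
$\frac12$ with $\theta_i=\sigma\theta_l$. The equations of the window show that
$\chi_i$ and $\sigma\chi_l$ agree on $\mathcal Z$, and hence on $Z$. By Lemma
\ref{lem:recon}, $V_\Delta\cong V(\zeta)$. The isomorphisms above now supply the
required windows.
\end{proof}

\section{A result on propagation}\label{sec:prop}

It is still conceivable that our structure occupies only part of $V$, and is
joined to a piece like Example \ref{ex:local}. We show that this cannot happen.

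\begin{lemma}\label{lem:spread}
Let $\Delta$ be a component of $I$. Suppose that for all $s$ in some infinite
interval of integers, the point $\tau^s\zeta$ is good and its block lies in
$\Delta$. Then for some $i\in\Delta$, one of $u_i$, $u^i$ has infinite support.
\end{lemma}

\begin{proof}
Let $\DD_1=K_1(z)[T,T^{-1}]$. No eigenvalue of $\Gamma$ lies in $K_1$, so $z$ is
transcendental over $K_1$, and $\Mat_k(\DD_1)$ acts on $V_\Gamma$. By
(\ref{eq:notonto}), $A^*-\lambda$ is not invertible in $\Mat_k(\DD_1)$.

The ring $\DD_1$ is a left and right principal ideal domain. Hence
$A^*-\lambda=U\operatorname{diag}(d_1,\ldots,d_k)U'$ with $U,U'$ invertible
\cite[Chapter 3]{J}. Some $d_a$ is not a unit, so it is zero or has at least two
terms.

Say the interval contains all large $s$; the other case is the same. The ring
$\DD_1$ acts on sequences in $K$ modulo those that are eventually zero, with $z$
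acting by $\tau^s\zeta$. If $d_a\neq0$, then its extreme coefficients are nonzero
for large $s$. So in either case $d_a$ kills a sequence that is not eventually
zero, and therefore so does $A^*-\lambda$.

By (\ref{eq:label}), the blocks of the $\tau^s\zeta$ are disjoint for large $s$.
Using Lemma \ref{lem:patch}(ii), we obtain a formal sum
$\psi=\sum_{i\in\Delta}\psi_iu_i$ with infinitely many nonzero terms, such that
$(A^*-\lambda)\psi\in V_\Delta$.

Suppose all $u_i$ and $u^i$ with $i\in\Delta$ have finite support. Then
$V_\Delta$ is spanned by certain $v_l$, and $V^\Delta$ by certain $v^l$. If
$v^l\in V^\Delta$, then $v_l$ occurs in some $u_i$ with $i\in\Delta$, so
$v_l\in V_\Delta$.

A nonzero polynomial in $A^*$ kills $(A^*-\lambda)\psi$, so a nonzero polynomial
in $A^*$ kills $\psi$. Hence $v^l(\psi)=0$ for all but finitely many
$v^l\in V^\Delta$. It follows that $\psi$ equals the finite sum
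$\sum v^l(\psi)v_l\in V_\Delta$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:global}
The ideal $\pp$ annihilates $V$.
\end{theorem}

\begin{proof}
The hypothesis of Lemma \ref{lem:regular} amounts to countably many internal
conditions on an index. By saturation there are finite sets $\pp_1\subseteq\pp$
and $\Sigma_1\subseteq K_0$, and a constant $c$, with the following property. An
index $i$ is regular provided that $\pp_1u_l=0$ and $\theta_l\notin\Sigma_1$ for
all $l$ within distance $c$ of $i$.

Suppose $\pp V\ne0$. Enlarging $\pp_1$, we may assume that the internal set
$\mathcal N=\{l:\pp_1u_l\ne0\}$ is nonempty. It does not meet $\Gamma_0$. In each
factor take a shortest path from $\mathcal N$ to $j$. In the limit we get a path
$i_0,i_1,i_2,\ldots$ such that $i_t$ is at distance $t$ from $\mathcal N$. Let
$\Delta$ be its component.

For large $t$, all indices within any prescribed distance of $i_t$ are regular.
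Suppose such an $i_t$ lies in the block of $\zeta$. By Lemma
\ref{lem:patch}(i) and regularity, $\tau^s\zeta$ is good for $|s|\le m$, and
$i_{t+1}$ lies in one of these blocks. Continuing along the path, we obtain the
hypothesis of Lemma \ref{lem:spread}. So some $u_i$ or $u^i$ with $i\in\Delta$
has infinite support.

Choose $W\in\pp_1$ with $Wu_{i_0}\ne0$. If $u_i$ has infinite support, repeat
Definition \ref{def:R} with $i$ in place of $j$, and with a countable field
containing the coefficients of $W$. If $u^i$ has infinite support, do the same
for the transposed band pairs, and reverse all words. In both cases Lemma
\ref{lem:G}(iii) gives a nonzero polynomial $h$ and elements $U_a,U'_a$ of the
free algebra with
\[
h(A)=\sum_aU_aWU'_a\qquad\text{on }V_\Delta .
\]
The right side kills $u_{i_t}$ for all large $t$. So $h$ has infinitely many
roots, which is absurd.
\end{proof}

\section{The structure of band pairs}\label{sec:proof}

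We have now assembled what is needed for the first two theorems of the
Introduction.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose the theorem fails for $r$. For each $C=1,2,\ldots$ take a band pair that
violates both (i) and (ii), and form the ultraproduct. Exchanging $A$ and $A^*$
if necessary, we may assume some $u_j$ has infinite support. So Sections
\ref{sec:limit}--\ref{sec:prop} apply. We show that almost all factors satisfy
(ii) with one fixed constant, which is a contradiction.

The relations (\ref{eq:rel}) hold on $V$ by Lemma \ref{lem:ore}(i), its dual, and
Theorem \ref{thm:global}. To get the lattice form we establish two facts.

\medskip
(a) {\it Only finitely many indices, say $b$, are not regular.} By Theorem
\ref{thm:global} and Lemma \ref{lem:regular}, these indices form a countable
set. The set is internal, hence finite.

\medskip
(b) {\it There is a constant $c$ such that if the blocks of good points
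$\zeta,\zeta'$ are at distance at most $b+1$, then $x(\zeta')=x(\tau^t\zeta)$ for
some integer $t$ with $|t|\le c$.} Take $i,l$ in the two blocks with
$J_{ii}=J_{ll}=1$. They are at bounded distance. By the proof of Lemma
\ref{lem:simple}(i), $W_{il}\ne0$ for some word $W$ from a fixed finite list.
Choose $c$ so that on $\Gamma$ these words change positions by at most $c$.
There is $p\in K_0[x,y]$ with
\[
p(x(z),y)=\prod_{t=-c}^c\bigl(y-x(\tau^tz)\bigr).
\]
Then $\sum p_{\alpha\beta}X^\alpha JWJX^\beta=0$ in $\RR$. Multiplying on both
sides by a power of $g(A)$ gives an identity in $R$ among $A,W,W_X,W_J$. By
Theorem \ref{thm:global} this identity holds on $V$, where $W_X,W_J$ commute with
$A$ and so are diagonal. Its $(i,l)$ entry gives $p(x(\zeta),x(\zeta'))=0$, and
(b) follows.

\medskip
By {\L}o\'s's theorem, (a), (b) and the comparison of neighbouring windows in
Lemma \ref{lem:patch} hold in almost all factors, with the same constants. We
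work in such a factor. Here $q$ may be a root of unity.

Make the values of $x$ into a graph by joining $x(\zeta)$ to $x(\tau\zeta)$.
Each vertex has at most two neighbours. Let $\mathcal X$ be the set of values at
good points. By (a), all but boundedly many elements of $\mathcal X$ have two
neighbours in $\mathcal X$. By (a), (b) and the connectedness of $A^*$, any two
elements of $\mathcal X$ are linked inside $\mathcal X$ by steps of length at
most $c$. So $\mathcal X$ is contained in a path without repeated vertices, and
it omits boundedly many vertices of this path. After a possible reversal, the
path is $x(\zeta_0),\ldots,x(\zeta_n)$ with $\zeta_s=\tau^s\zeta$.

Let $S$ be the set of $s$ with $0\le s<n$ and $\zeta_s$ good. Every good point is
some $\zeta_s$ or, in the dihedral case, some $\rho\zeta_s$. So by (a), $S$ omits
boundedly many values of $s$.

The blocks of the $\zeta_s$ with $s\in S$ are disjoint. This follows from
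(\ref{eq:label}), since $x(\tau^{1/2}\zeta_s)$ determines the edge
$\{x(\zeta_s),x(\zeta_{s+1})\}$. These blocks also cover all but boundedly many
indices. Indeed, in the dihedral case the eigenvalues of $M(\rho z)$ are among
those of $M(z)$ and $M(\tau^{-1}z)$. So the block of $\rho\zeta_s$ lies in the
union of the blocks of $\zeta_s$ and $\zeta_{s-1}$, whenever $s-1,s\in S$.

Apply Lemma \ref{lem:patch}(ii) to each maximal interval in $S$. This gives rows
$f_s$ satisfying (\ref{eq:A}) and (\ref{eq:As}). By Theorem \ref{thm:curve} there
is an invertible rational matrix $P(z)$ such that $P^{-1}MP$ has the form
required in Definition \ref{def:form}(iii). Discard the boundedly many $s$ at
which $P$ or $P^{-1}$ is undefined. Replace $f_s$ by $f_sP(\zeta_s)$, and
$N_t(z)$ by $P(\tau^tz)^{-1}N_t(z)P(z)$. We now have a lattice form for
$(A,A^*)$, of type $(k,q)$ and bounded complexity.

Since $\pp$ annihilates $V$, Section \ref{sec:win} and the present argument also
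apply to $\Gamma^*$. They give a lattice form for $(A^*,A)$, which has the same
type by Theorem \ref{thm:same}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inf}]
Let the letters $A,A^*$ act by $\Theta,B^*$ on the space with basis $u_i$
$(i\in I)$. Let them act by $B,\Theta^*$ on the space with basis $v_n$
$(n\in I^*)$, and on the right on the span of the coordinate functionals $v^n$.
Define $v^n(u_i)=\Psi_{ni}$. The equations for $\Psi$ say that
$(v^nW)(u_i)=v^n(Wu_i)$ for all words $W$.

Pass to an ultrapower. Sections \ref{sec:limit}--\ref{sec:two} relate the two
bases only through this pairing, and Section \ref{sec:win} uses one basis at a
time. So they apply, with $j$ indexing the given column of $\Psi$. The component
$\Gamma_0$ is the original set $I$, and we may take $K_0\subseteq\FF$.

By Lemma \ref{lem:simple}(ii), $\pp$ annihilates both original spaces, and hence
both ultrapowers. This takes the place of Theorem \ref{thm:global}. So facts (a)
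and (b) hold, and by {\L}o\'s's theorem they hold for the original matrices. The
rest of the previous proof is unchanged, except that the path containing
$\mathcal X$ is infinite in one or both directions.
\end{proof}

\section{Appendix: band pairs and polynomials}\label{sec:app}

\begin{proof}[Proof of Theorem \ref{thm:tri}]
Take a sequence of counterexamples with $C\to\infty$, and form the ultraproduct.
An eigenvector of an irreducible tridiagonal matrix never has two consecutive
zero coordinates. So each $u_j$ has infinite support, and all the above applies.

Let $Y\in Z\cap R$. By Theorem \ref{thm:global}, $Y$ commutes with $A$ in almost
all factors, so there it is a polynomial in $A$ of degree less than the
dimension. Since $A$ is irreducible tridiagonal, this degree is at most the width
of $Y$ in the eigenbasis of $A^*$, which is bounded. Hence $Y\in K[A]$, and its
entries on $\Gamma_0$ show that $Y\in K_0[A]$.

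Consequently $Z=F$. So $G$ is transitive on $\Gamma$, all positions are integers,
and we may take $o$ at position $0$. Also the elements $h_t$ of Lemma
\ref{lem:h} lie in $K_0[\theta_o]$. If a valuation is nonnegative on $\theta_o$,
then it is nonnegative on every $h_t$. By Vandermonde's determinant it is then
nonnegative on $\theta_l$. So every $\theta_l$ is integral over $K_0[\theta_o]$.

The stabilizer of position $0$ is transitive on the $k$ vertices there. Its fixed
field $K_0(x(z))$ therefore has index $k$ in $F_o=K_0(\theta_o)$. This field
contains the coefficients of $\Phi$, which are polynomials in $\theta_o$ and are
not all constant. By the polynomial form of L\"uroth's theorem, it is generated
by $\pi(\theta_o)$ for some monic polynomial $\pi$ of degree $k$.

Write $\pi(\theta_o)=y(z)$, so that $\Phi(t)=\pi(t)-y(z)$. Then $y$ is a M\"obius
function of $x(z)$, and by Lemma \ref{lem:poles} its poles are periodic points of
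$\tau$. Hence $y=a+bz+cz^{-1}$ if $q\ne1$, and $y=a+bz+cz^2$ if $q=1$. The
lattice form from Section \ref{sec:proof} now gives the assertion in almost all
factors, with one fixed constant. This is a contradiction.
\end{proof}

We close with two readings of Theorem \ref{thm:tri}.

Let $p_0,\ldots,p_d$ be the orthogonal polynomials for a positive measure on
distinct real points $\theta_0,\ldots,\theta_d$. Suppose they satisfy a
difference equation
\[
\sum_{|i-j|\le r}c_{ij}\,p_n(\theta_j)=\theta^*_n\,p_n(\theta_i)
\qquad(0\le i,n\le d)
\]
with distinct $\theta^*_n$. Let $A$ be multiplication by the variable, and let
$A^*$ be the operator on the left. Both are symmetric for the bilinear form given
by the measure. They have no proper nonzero common invariant subspace, because of
the three-term recurrence. So they form a band pair.

By Theorem \ref{thm:tri}, the support of the measure is a polynomial preimage of
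an Askey--Wilson grid or a quadratic grid, up to boundedly many points. Thus the
polynomial mappings studied by Geronimo and Van Assche \cite{GV} account for all
the new grids that can appear at higher order. The Bannai--Ito grid
$a+(b+ci)(-1)^i$ is an instance with $\deg\pi=2$.

Finally, consider a distance-regular graph with a primitive idempotent $E_1$
whose dual eigenvalues are distinct. Suppose the matrix of Krein parameters
$(q^h_{1j})$ has width $r$ for some ordering of the primitive idempotents. For
$r=1$ this is the $Q$-polynomial property \cite{BI}. The adjacency matrix and the
dual adjacency matrix act on the primary module as a band pair, and the first is
irreducible tridiagonal. So Theorem \ref{thm:tri} describes the eigenvalues of
the graph, with a constant that depends on neither the diameter nor the valency.

\end{document}
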